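# HyperATL\* Without Counters: A Short Proof of the Model Checking Lower Bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** HyperATL\* is a temporal logic that compares the outcomes of several games in a multi-agent system. Beutner and Finkbeiner proved that model checking linear formulas with $k$ complex (strategic) and $l$ simple quantifiers is $(2k+l-1)$-EXPSPACE-hard in the size of the specification and $(2k+l-3)$-EXPSPACE-hard in the size of the system. Their proof forces a player to produce nested counters. We prove both bounds, for all $k$ and $l$, without verifying any counter. Tape cells carry names that are only compared for equality, and the soundness of the reduction uses no property of this comparison. The second exponential of a strategic quantifier comes from swapping two commuting quantifiers. For $l=0$, the construction also closes the gap between the published lower and upper bounds.

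## 1. Introduction

A hyperproperty [CS10] constrains several executions of a system at once, as information-flow policies do. HyperATL\* [BF21, BF23] expresses such properties for multi-agent systems by combining the path variables of HyperLTL [CFK+14] with the strategy quantifiers of ATL\* [AHK02]. For example,
$$\forall\pi.\ \langle\langle A\rangle\rangle\pi'.\ \mathsf G\,(o_\pi\leftrightarrow o_{\pi'})$$
says that coalition $A$ can reproduce the output of any given execution, whatever the other agents do.

The main theorem of [BF23] determines the cost of model checking this logic. An ordinary path quantifier costs one exponential, and a strategic quantifier costs two. The upper bounds follow from an automaton construction. The difficult half is the pair of lower bounds [BF23, Theorems 7.1 and 7.2], and these are the subject of this paper.

**Counters.** To check a computation of a Turing machine, one has to find corresponding cells in consecutive configurations. The proof in [BF23] measures their distance with a *yardstick*. Each strategic quantifier produces two interleaved counters, whose lengths, resets, and increments are verified against the counters of the next quantifier. The innermost counters need their own verification, and ordinary quantifiers are handled by importing a further yardstick construction from [Rab16].

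**Names.** We let a player give each cell a *name*. We require that equally named cells in consecutive configurations obey the transition rule and have equally named right neighbors. This forces a correct computation, whatever relation is used as "equally named". The player may choose the length of the tape, since a tape that is too short cannot make the machine accept. Names therefore need no successor relation and no well-formedness check, and the equality test has to be correct on one intended word only.

**Two Exponentials per Quantifier.** Names are nested lists. They are compared by a formula with prefix $\forall x_4y_4\,\exists x_3y_3\,\forall x_2y_2\cdots$, where the $x_j$ descend into the left name and the $y_j$ into the right name. Each pair gains one exponential. Swapping the variables in every second pair gives
$$x_4\ y_4\ y_3\ \mid\ x_3\ x_2\ y_2\ y_1\ \mid\ x_1\ x_0\ y_0 .$$
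Within each group, the positions now increase from left to right, so a single game can choose them all. Each game thus covers two pairs.

**Contributions.**

- We prove both lower bounds of [BF23] with one construction and three short lemmas. No lower bound for HyperLTL or any other logic is assumed.
- For $k\ge2$ strategic quantifiers and no ordinary ones, we improve the bounds to $2k$-EXPTIME and $(2k-2)$-EXPTIME, which are tight.

**Structure.** Section 2 recalls the logic, Section 3 proves the lower bounds, and Section 4 discusses related work. Appendix A recalls the upper bounds, which are needed only for the completeness statements.

## 2. Preliminaries

**Concurrent Game Structures.** A game structure $\mathcal G=(S,s_0,\Xi,\mathcal M,\delta,L)$ has finite sets of states $S$, agents $\Xi$, and moves $\mathcal M$, an initial state $s_0$, a transition function $\delta:S\times\mathcal M^\Xi\to S$, and a labeling $L$ of states by atomic propositions. A strategy is a function $S^+\to\mathcal M$. Given strategies for the agents in $A\subseteq\Xi$, an *outcome* is a path from $s_0$ on which these agents follow their strategies and the others move arbitrarily.

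**HyperATL\*.** A *linear* formula consists of a prefix of quantifiers $\langle\langle A\rangle\rangle\pi$ or their duals, followed by an LTL formula over atoms $a_\pi$. The formula $\langle\langle A\rangle\rangle\pi.\varphi$ holds if the agents in $A$ have strategies such that $\varphi$ holds whenever $\pi$ is bound to an outcome. These strategies may depend on the entire paths bound earlier. The LTL formula is evaluated synchronously on all paths, reading $a_\pi$ on $\pi$.

The quantifiers $\exists:=\langle\langle\Xi\rangle\rangle$ and $\forall:=\langle\langle\emptyset\rangle\rangle$ are *simple*. Those with any other coalition are *complex*.

**Complexity.** Let $T_0(n):=n$ and $T_{j+1}(n):=2^{T_j(n)}$. For $h\geq0$, the classes $h$-EXPSPACE and $h$-EXPTIME allow space and time $T_h(n)$, respectively, with $n$ polynomial in the input length. As in [BF23], $h$-EXPSPACE means NLOGSPACE for $h<0$. All reductions run in logarithmic space. For hardness *in the size of the specification* the reduction outputs a fixed game structure. For hardness *in the size of the system* it outputs a fixed formula.

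## 3. Lower Bounds for Model Checking

In this section, we fix $k,l\ge0$ with $k+l\ge1$ and prove the following theorems of Beutner and Finkbeiner.

**Theorem 3.1.** *For linear HyperATL\* formulas with $k$ complex and $l$ simple quantifiers, model checking is $(2k+l-1)$-EXPSPACE-hard in the size of the specification.*

**Theorem 3.2.** *For the same formulas, model checking is $(2k+l-3)$-EXPSPACE-hard in the size of the system.*

We first show how path quantifiers simulate quantifiers over positions of a word (Section 3.1). We then describe accepting computations by quantifying over positions (Sections 3.2 and 3.3), and count the path quantifiers needed (Section 3.4).

### 3.1. Proof Preliminaries

**Position Formulas.** Let $w$ be an infinite word over a finite alphabet $\Sigma$. *Variables* denote positions of $w$, and each also serves as a proposition that holds exactly at its position. A *test* is an LTL formula over letters and variables, evaluated at position $0$. The test
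$$\alpha(z):=\mathsf F(z\wedge\alpha)$$
says that $\alpha$ holds at $z$.

For Theorem 3.2, tests may also use *monitors*. A monitor is a deterministic finite automaton that reads either $w$ or the truth values of one variable. As a proposition, it holds at position $t$ if it accepts its input up to and including $t$.

*Position formulas* are given by
$$\varphi::=\tau\mid\varphi\wedge\varphi\mid\varphi\vee\varphi\mid\exists z{:}\gamma.\,\varphi\mid\forall z{:}\gamma.\,\varphi ,$$
where $\tau$ and $\gamma$ are tests, and $z$ ranges over the positions that satisfy the *guard* $\gamma$. Negation is defined by pushing it inward, leaving guards unchanged. No variable is bound twice. We say that $z$ is *above* $z'$ if $z'$ is bound in the scope of the quantifier of $z$.

**Game Structure.** There are two agents. The verifier $\mathfrak V$ owns the existential variables, and the refuter $\mathfrak R$ owns the universal ones. In each step, both agents simultaneously select any subset of their own variables, and $\mathfrak V$ also chooses a letter. The next state records these choices and the updated monitor states, and is labeled accordingly.

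We call this structure $\mathcal G$. After its initial state, which we skip with an $\mathsf X$, each path spells a word over $\Sigma$. For a fixed alphabet and fixed variables, the size of $\mathcal G$ is proportional to the product of the monitor sizes.

**Schedules.** Let $\mathcal Q$ be a prefix of path quantifiers $\exists$, $\forall$, and $\langle\langle\mathfrak V\rangle\rangle$. A *schedule* of $\varphi$ assigns a path variable of $\mathcal Q$ to each bound variable of $\varphi$, subject to three conditions.

- **(S1)** If $z$ is above $z'$, the path of $z$ is quantified no later than the path of $z'$.
- **(S2)** An $\exists$-path receives only existential variables, and a $\forall$-path only universal ones.
- **(S3)** If $z$ is above $z'$ and they share a $\langle\langle\mathfrak V\rangle\rangle$-path, then the guards of $z'$ and of the variables above it imply $z<z'$.

Let $\mathit{once}(z):=\neg z\,\mathsf U\,(z\wedge\mathsf{XG}\neg z)$. We obtain an LTL formula $\widehat\varphi$ from $\varphi$ by the replacements
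$$\exists z{:}\gamma.\,\psi\ \mapsto\ \mathit{once}(z)\wedge\gamma\wedge\widehat\psi,\qquad\quad \forall z{:}\gamma.\,\psi\ \mapsto\ (\mathit{once}(z)\wedge\gamma)\to\widehat\psi .$$
Letters are read on an outer path $\pi$, each bound variable on its scheduled path, and each monitor on the path that carries its input. A free variable may be represented by any LTL formula over $\pi$ that holds exactly at its position.

**Lemma 3.3.** *Let $\varphi$ have a schedule for $\mathcal Q$, and let $\pi$ be bound to a path that spells $w$. Then $\mathcal Q.\,\mathsf X\widehat\varphi$ holds if and only if $w\models\varphi$.*

*Proof.* Assume $w\models\varphi$. Call a variable *placed* if it and all variables above it are selected exactly once on their paths, at positions that satisfy their guards. We claim that $\mathfrak V$ can ensure the following for every subformula $\exists z{:}\gamma.\,\psi$.

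> $(*)$ If the variables above $z$ are placed and the subformula holds for their positions, then $z$ is selected exactly once, at the least witness.

On a $\forall$-path she has nothing to do. On an $\exists$-path she fixes her variables from the top down, which is possible by (S1) and (S2). On a $\langle\langle\mathfrak V\rangle\rangle$-path she selects $z$ at position $t$ exactly if

- every variable above $z$ has been selected, either on an earlier path or before $t$ on the current one, and
- $t$ is the least witness for the positions where those variables were first selected.

Under the premise of $(*)$, condition (S3) puts the witness after all variables above $z$ on the current path. So she selects it in time, and $(*)$ holds.

By induction on subformulas $\psi$, if the variables in whose scope $\psi$ lies are placed and $\psi$ holds for their positions, then $\widehat\psi$ holds. Tests and Boolean connectives are immediate, and the existential case follows from $(*)$. In the universal case, either $\mathit{once}(z)\wedge\gamma$ fails, or $z$ is placed and the induction hypothesis applies. Hence $\mathfrak V$ enforces $\mathsf X\widehat\varphi$.

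If $w\not\models\varphi$, apply the same argument to $\neg\varphi$ with the agents exchanged. Since $\widehat{\neg\varphi}\equiv\neg\widehat\varphi$, the refuter can choose the $\forall$-paths and play on the $\langle\langle\mathfrak V\rangle\rangle$-paths so that $\mathsf X\widehat\varphi$ fails, whatever $\mathfrak V$ does. ∎

### 3.2. Computation Verification Using Names

**Computations.** Fix $h\ge0$ and a deterministic one-tape Turing machine $M$ with a nonempty input $u$. Let $\Delta$ consist of the tape symbols (including the blank $\square$), the pairs of a state and a tape symbol, and a separator $\#$. Let $\hat u$ be $u$ with the initial state attached to its first symbol.

Let $f:\Delta^3\to\Delta$ be the usual rule that updates a symbol from its neighborhood. We have $f(a,b,c)=\#$ exactly if $b=\#$, so a head that moves onto $\#$ disappears. For $m>|u|$, the *computation of width $m$* is the sequence defined by
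$$s_0\cdots s_m=\#\,\hat u\,\square\cdots\square\,\#,\qquad s_{t+m+1}=f(s_t,s_{t+1},s_{t+2})\quad(t\geq0).\tag{1}$$
If it contains an accepting state, then $M$ accepts $u$. The converse holds if $m$ exceeds the space used by $M$.

**Words.** We use the alphabet
$$\Sigma:=\big(\{0,\dots,h-1\}\times\{0,1\}\big)\cup\big(\{h\}\times\Delta\big).$$
The first component of a letter is its *level* and the second its *content*. Positions of level $h$ are *cells*. We use the evident propositions $\mathit{cell}$, $\mathit{level}_j$, $\mathit{level}_{<j}$, $\mathit{bit}$ (the content is $1$), and $\mathit{accept}$. For $a\in\Delta$, the proposition $a$ denotes a cell with content $a$.

We write $z^+$ for the first cell after $z$. With $\mathit{next}(\alpha):=\mathsf X(\neg\mathit{cell}\,\mathsf U\,(\mathit{cell}\wedge\alpha))$, we define the test $\alpha(z^+):=(\mathit{next}(\alpha))(z)$.

**Specification.** Let $\mathit{init}$ say that the sequence of cell contents has a prefix in $\#\hat u\square^*\#$. It can be expressed with a monitor of size $O(|u|)$, or by the formula
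$$\neg\mathit{cell}\ \mathsf U\ \Big(\#\wedge\mathit{next}\big(\hat u_1\wedge\cdots\mathit{next}\big(\hat u_{|u|}\wedge\mathit{next}((\mathit{cell}\to\square)\,\mathsf U\,\#)\big)\cdots\big)\Big).$$
We define three tests:
$$\begin{aligned}
\mathit{base}&:=\mathit{init}\wedge\mathsf{GF}\,\mathit{cell}\wedge\mathsf F\,\mathit{accept},\\
\mathit{adj}(x,y)&:=\Big(\mathit{cell}\wedge\big(\neg\#\,\mathsf U\,(\#\wedge\mathsf X(\neg\#\,\mathsf U\,(\mathit{cell}\wedge y)))\big)\Big)(x),\\
\mathit{rule}(x,y)&:=\textstyle\bigvee_{a,b,c\in\Delta}\ \big(a\wedge\mathit{next}(b\wedge\mathit{next}(c))\big)(x)\ \wedge\ \big(f(a,b,c)\big)(y^+).
\end{aligned}$$
The test $\mathit{adj}(x,y)$ says that $x<y$ are cells with exactly one $\#$ in $[x,y)$. We call such cells *adjacent*. For a binary relation $E$ on cells, let
$$\mathit{check}:=\forall x\,\forall y{:}\mathit{adj}(x,y).\ \Big(\big(\#(x)\wedge\#(y)\big)\vee E(x,y)\Big)\to\Big(\mathit{rule}(x,y)\wedge E(x^+,y^+)\Big).$$

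**Lemma 3.4.** *Number the cells of $w$ by $0,1,2,\dots$*

1. *If $w\models\mathit{base}\wedge\mathit{check}$ for an arbitrary relation $E$, then $M$ accepts $u$.*
2. *Suppose that the cells contain the computation of width $m$, that it has an accepting state, and that $E$ relates cells $t<t'$ exactly if $t\equiv t'\pmod m$. Then $w\models\mathit{base}\wedge\mathit{check}$.*

*Proof.* For the first claim, let $s_t$ be the content of cell $t$, and let cell $m$ carry the second $\#$. We show by induction on $t$ that cells $t$ and $t+m$ are adjacent, satisfy the premise of $\mathit{check}$, and carry $\#$ either both or not at all.

This is clear for $t=0$. If it holds for $t$, then $\mathit{check}$ gives
$$s_{t+m+1}=f(s_t,s_{t+1},s_{t+2})\qquad\text{and}\qquad E(t+1,t+m+1).$$
The equation shows that $s_{t+m+1}=\#$ exactly if $s_{t+1}=\#$, and the second statement is the next premise. Adjacency is preserved because shifting the interval removes $s_t$ and adds $s_{t+m}$. Thus the cells satisfy (1), and by $\mathit{base}$ they contain an accepting state.

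For the second claim, $\mathit{base}$ is clear. If adjacent cells $t<t'$ satisfy the premise, then $t\equiv t'\pmod m$ and $[t,t')$ contains exactly one multiple of $m$. So $t'=t+m$, and the conclusion of $\mathit{check}$ holds. ∎

### 3.3. Name Comparison Using Smaller Names

Fix $n>|u|$ and write $T_j$ for $T_j(n)$. The *children* of a position $z$ of level $j\geq1$ are the positions of level $j-1$ after $z$ and before the next position of level at least $j$. They are described by the guard
$$z'\in z\ :=\ \big(\mathsf X(\mathit{level}_{<j}\,\mathsf U\,(\mathit{level}_{j-1}\wedge z'))\big)(z).$$
We compare positions of equal level by
$$E_{j+1}(x,y):=\forall x_j\in x.\ \forall y_j\in y.\ \ E_j(x_j,y_j)\to\big(\mathit{bit}(x_j)\leftrightarrow\mathit{bit}(y_j)\big).\tag{2}$$
The two theorems start this recursion differently.

- *System version.* We start with $E_0(x,y):=\mathit{tick}_x(y)$. Here $\mathit{tick}_x$ is a monitor with $O(n)$ states that holds at $x+n,x+2n,\dots$ We also express $\mathit{init}$ by its monitor.
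- *Specification version.* We use no monitors and start with $E_1(x,y):=\bigwedge_{i=1}^n(\beta_i(x)\leftrightarrow\beta_i(y))$, where $\beta_0:=\mathit{bit}$ and $\beta_{i+1}:=\mathsf X(\mathit{level}_0\wedge\beta_i)$.

In $\mathit{check}$ we take $E:=E_h$. For $h\ge1$, this formula uses its arguments only in tests of the form $\alpha(x)$ and $\alpha(y)$, so $E_h(x^+,y^+)$ is again a position formula. For $h=0$ in the system version, every position is a cell, so $E_0(x^+,y^+)$ is expressed by $E_0(x,y)$. The specification version with $h=0$ is treated directly in Section 3.4.

**The Intended Word.** Let $w^\star$ list, in preorder, an infinite sequence of trees whose roots are cells and in which each position of level $j\ge1$ has $T_{j-1}$ children. We give each position of level $j$ a *name* in $\{0,\dots,T_j-1\}$.

Cell $t$ is named $t\bmod T_h$, and the children of each position are named $0,1,2,\dots$ from left to right. In the system version, a position of level $0$ is instead named by its index in $w^\star$ modulo $n$. Siblings of level $0$ are consecutive, so they still receive every name exactly once. For $h=0$, this rule agrees with the rule for cells.

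The cells contain the computation of width $T_h$. A child named $i$ contains the $i$th binary digit of the name of its parent.

**Lemma 3.5.** *Let $x<y$ be positions of $w^\star$ of a level $j$ for which $E_j$ is defined. Then $E_j(x,y)$ holds if and only if $x$ and $y$ have the same name.*

*Proof.* Both base cases hold by construction. In (2), the children of $x$ precede those of $y$. By induction, (2) therefore says that equally named children have equal content. This means that the names of $x$ and $y$ agree in every digit. ∎

Lemmas 3.4 and 3.5 show that, if $T_h$ exceeds the space used by $M$ on $u$, then
$$M\text{ accepts }u\iff w^\star\models\mathit{base}\wedge\mathit{check}\iff\text{some word satisfies }\mathit{base}\wedge\mathit{check}.\tag{3}$$

### 3.4. Lower Bound Proofs

*Proof of Theorems 3.1 and 3.2.* Let $K:=k$ for Theorem 3.1 and $K:=k-1$ for Theorem 3.2. In both cases we must show $h$-EXPSPACE-hardness for
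$$h:=2K+l-1.$$

**Small Cases.** If $h<0$, which happens only in Theorem 3.2, we reduce from graph reachability. The verifier chooses the edges, the outermost quantifier is $\exists$ or $\langle\langle\mathfrak V\rangle\rangle$, and the body requires its path to reach the target.

Otherwise, let $M$ decide a language in $h$-EXPSPACE. Choose $n>|u|$, polynomial in $|u|$, such that $T_h$ exceeds the space used on $u$. If $h=0$ in Theorem 3.1, then $(k,l)=(0,1)$. One $\exists$ suffices here, since an LTL formula of polynomial size states $\mathsf F\,\mathit{accept}$ and (1) for $m=n$, using $\mathsf X^{n+1}$. In all remaining cases we use (3) and construct a schedule of $\mathit{check}$.

**Ordering the Variables.** Write $x_h,y_h$ for the outer variables $x,y$ of $\mathit{check}$. For $j<h$, write $x_j,y_j$ for the variables of $E_h(x,y)$ and $x'_j,y'_j$ for those of $E_h(x^+,y^+)$. After negations are pushed inward, $x_j,y_j$ are universal exactly if $h-j$ is even, and $x'_j,y'_j$ are universal exactly if $h-j$ is odd.

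The two quantifiers of a pair commute. *We put $x_j$ first if $j$ is even and $y_j$ first if $j$ is odd*, and do the same for primed pairs. In the outer pair, the first variable has guard $\top$ and the second has guard $\mathit{adj}$.

In every word, the guards imply
$$x_j<y_j,\qquad x_j<x_{j-1},\qquad y_j<y_{j-1},\tag{4}$$
and likewise for primed variables, with $x'_h:=x_h$ and $y'_h:=y_h$. The last two inequalities hold because children follow their parent. For the first, $\mathit{adj}$ gives $x<y$ and hence $x^+<y^+$. It passes to lower levels because, for positions $a<b$ of equal level, the children of $a$ precede $b$.

**Removing $x_1$ in the Specification Version.** In this version, $x_1$ is innermost. Its scope is a Boolean combination of tests $\alpha(x_1)$ and $\alpha(y_1)$ with $\alpha$ free of variables. Since $x_1<y_1$, the formula $\mathsf F(y_1\wedge\alpha)$ has the same value at $x_1$ as at $0$. Under the guards, the scope is therefore equivalent to $\vartheta(x_1)$, where $\vartheta$ results from replacing each $\alpha(x_1)$ by $\alpha$.

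The guard $\gamma$ of $x_1$ is a child guard or $\mathit{adj}$. In both cases, substituting $\vartheta$ for the single occurrence of $x_1$ says that some position allowed by $\gamma$ satisfies $\vartheta$. Hence
$$\exists x_1{:}\gamma.\,\vartheta(x_1)\equiv\gamma[\vartheta/x_1],\qquad\forall x_1{:}\gamma.\,\vartheta(x_1)\equiv\neg\big(\gamma[\neg\vartheta/x_1]\big).$$
We eliminate $x_1$ and $x'_1$ in this way.

**The Schedule.** We use the prefix
$$\underbrace{\exists\rho_1.\,\forall\rho_2.\,\exists\rho_3\cdots}_{l\text{ alternating quantifiers}}\ \ \underbrace{\langle\langle\mathfrak V\rangle\rangle\pi_K.\,\langle\langle\mathfrak V\rangle\rangle\pi_{K-1}\cdots}_{k\text{ quantifiers}}\tag{5}$$
If $k\ge1$, it ends with $\pi_1$ in the specification version and with $\pi_0$ in the system version. We assign the variables as follows, where the primed columns apply for $j<h$.

| | $x_j$ | $y_j$ | $x'_j$ | $y'_j$ |
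|---|---|---|---|---|
| $j>2K$ | $\rho_{h-j+2}$ | $\rho_{h-j+2}$ | $\rho_{h-j+1}$ | $\rho_{h-j+1}$ |
| $j\le2K$ | $\pi_{\lfloor j/2\rfloor}$ | $\pi_{\lceil j/2\rceil}$ | $\pi_{\lfloor j/2\rfloor}$ | $\pi_{\lceil j/2\rceil}$ |

All these paths exist. The indices in the first row lie between $2$ and $h-2K+1=l$, and in the specification version no variable is left for $\pi_0$.

Condition (S1) follows from the chosen order of the pairs. Condition (S2) holds because $\rho_i$ is universal exactly if $i$ is even. For (S3), no variable of one copy of $E_h$ is above a variable of the other, so we can consider the copies separately. Path $\pi_i$ receives those of $x_{2i+1},x_{2i},y_{2i},y_{2i-1}$ that exist and have level at most $2K$. They are quantified in this order, and (4) gives
$$x_{2i+1}<x_{2i}<y_{2i}<y_{2i-1}.$$
The same holds for the primed variables. It remains to produce the word.

**The Case $l\ge1$.** We read the word on $\rho_1$, which carries no variable. By Lemma 3.3, prefix (5) followed by $\mathsf X(\mathit{base}\wedge\widehat{\mathit{check}})$ holds in $\mathcal G$ exactly if some word satisfies $\mathit{base}\wedge\mathit{check}$. By (3), this is the case exactly if $M$ accepts $u$.

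**The Case $l=0$.** Now $h=2K-1$ is odd, so $\mathit{check}=\forall y.\,\chi(y)$, and $y$ is the only variable on $\pi_K$. This path must also carry the word, and $\mathfrak V$ must not profit from seeing $y$.

The truth of $\chi(y)$ depends only on the letters up to $y^{++}$, because $\chi$ inspects only cells up to $y^+$ and their descendants. We therefore let $\mathfrak R$ announce $y$ two cells late. We give him a new variable $\mathit{stop}$, read on $\pi_K$, and set $\eta:=\mathit{cell}\wedge\mathit{next}(\mathit{next}(\mathit{stop}))$. The body is
$$\mathsf X\Big(\mathit{base}\wedge\big(\mathit{once}(\eta)\to\widehat\chi[\eta/y]\big)\Big).$$
Both $\mathit{base}$ and $\eta$ depend only on $\pi_K$. By Lemma 3.3, the formula thus holds exactly if $\mathfrak V$ can enforce the following on $\pi_K$: the word satisfies $\mathit{base}$, and if $\eta$ holds at a unique position $y$, then $\chi(y)$ holds.

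If $M$ accepts $u$, she achieves this by writing $w^\star$. Conversely, fix a winning strategy, and let $w$ be the word it writes when $\mathfrak R$ never selects anything. Then $w\models\mathit{base}$. For any cell $y$ of $w$, let $\mathfrak R$ instead select $\mathit{stop}$ at $y^{++}$ only. The resulting word agrees with $w$ up to $y^{++}$ and satisfies $\chi(y)$, so $w$ satisfies $\chi(y)$ too. If $y$ is not a cell, $\chi(y)$ holds vacuously. Hence $w\models\mathit{check}$, and $M$ accepts $u$.

**Size.** In the specification version, $\mathcal G$ does not depend on $u$, and the formula has size $O(n^2)$. In the system version, the formula does not depend on $u$, and $\mathcal G$ has at most three monitors, each of size $O(n)$. Both can be written down in logarithmic space. ∎

**Remark 3.6.** For $k=0$, the system version leaves $\rho_l$ unused. Dropping it recovers the $(l-2)$-EXPSPACE-hardness of HyperLTL with $l$ quantifiers [Rab16]. ◁

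### 3.5. Tight Bounds Without Simple Quantifiers

For $l=0$ and $k\ge2$, the bounds of [BF23] leave a gap between a space class and the next time class. In this case our word is already written during a game, so it can also record an alternating computation.

**Theorem 3.7.** *For linear formulas with $k\ge2$ complex and no simple quantifiers, model checking is $2k$-EXPTIME-complete in the size of the specification and $(2k-2)$-EXPTIME-complete in the size of the system.*

*Proof.* The upper bounds are in Appendix A. For hardness, let $h=2K-1$ as before. Alternating space $s$ equals deterministic time $2^{O(s)}$ [CKS81]. So every language in $(h+1)$-EXPTIME has an alternating machine $M$ that halts on all branches and uses less than $T_h(n)$ space, with $n$ polynomial. We may assume that branching steps are binary and change only the state.

We modify the case $l=0$ above. Each agent chooses one more bit in each step of $\pi_K$, and we regard these bits as part of the word. The rule $f$ also receives the two bits at its middle cell, which $\mathit{rule}$ reads at $x^+$. It resolves existential states by the bit of $\mathfrak V$ and universal states by the bit of $\mathfrak R$. The schedule, the proof of Lemma 3.4, and the dependence of $\chi(y)$ on a prefix are unaffected. Each configuration is determined by the configurations and bits before it.

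If $M$ accepts $u$, then $\mathfrak V$ uses the trees and names of $w^\star$, fills the cells according to $f$, and chooses her bits so that the configuration stays accepting. This strategy wins.

Conversely, fix a winning strategy. By the argument above, every outcome without $\mathit{stop}$ satisfies $\mathit{base}\wedge\mathit{check}$. It therefore records a branch of $M$ that follows the chosen bits and reaches an accepting state. If $M$ rejected $u$, then $\mathfrak R$ could prevent this by never stopping and choosing his bits so that the configuration stays rejecting. ∎

## 4. Related Work

**Lower Bounds for Hyperlogics.** The closest work is [BF23] and its conference version [BF21]. The later logic with strategy sharing [BF24] inherits its hardness from them, and we know of no other proof of Theorems 3.1 and 3.2. Several devices used here come from [BF23]: a verifier who writes a word and a refuter who marks positions, a challenge and its answer on the same path, the LTL comparison of $n$ bits with those at a later mark, and a period $n$ built into the system. Our proof differs in replacing the counters by unverified names and in deriving the number of games from the order of the quantifiers.

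**Nested Encodings.** Yardsticks and nested addresses go back to Stockmeyer [Sto74]. They were adapted to QPTL in [SVW87] and to HyperLTL in [Rab16]. The recursive equality test (2) belongs to this tradition, and a similar test for nested encodings of numbers is used by Frick and Grohe [FG04].

**Data Words and Game Quantifiers.** Identifying positions by values that are only compared for equality is a standard technique in undecidability proofs over infinite alphabets [NSV04, BDM+11]. Lemma 3.4 applies this idea with a large finite supply of values. Quantifiers that build a word through a game have also been studied on automatic structures [Kai06].

## 5. Conclusion

The lower bounds for HyperATL\* model checking follow from an equality test on names. Soundness does not depend on that test, so no counter has to be enforced. A strategic quantifier evaluates two levels of the test in one pass from left to right, which accounts for its two exponentials. The same construction gives the exact complexity when all quantifiers are strategic.

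## Appendix A. Complexity Upper Bounds

This appendix condenses the argument of [BF23, Section 6] and contains nothing new. It uses three facts about parity automata on infinite words.

- An LTL formula has an alternating automaton with linearly many states [MSS88].
- An alternating automaton with $q$ states has an equivalent nondeterministic automaton, and dually a universal one, with $2^{\mathrm{poly}(q)}$ states and $\mathrm{poly}(q)$ colors [MS95].
- A nondeterministic or universal automaton has an equivalent deterministic one within the same bounds [Pit07].

In the last two conversions, states and transitions can be generated in space $\mathrm{poly}(q)$.

**Proposition A.1.** *Consider linear formulas with $k$ complex and $l$ simple quantifiers.*

1. *In the size of the specification, model checking is in $(2k+l)$-EXPTIME. If $l\ge1$, it is in $(2k+l-1)$-EXPSPACE.*
2. *In the size of the system, it is in $(l-2)$-EXPSPACE if $k=0$. If $k\ge1$, it is in $(2k+l-2)$-EXPTIME, and in $(2k+l-3)$-EXPSPACE when the outermost quantifier is simple.*

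*Proof.* We eliminate quantifiers from the inside out, maintaining an automaton for the tuples of outer paths that satisfy the current subformula. For $\exists$, make the automaton nondeterministic and guess the new path in its product with the game structure.

For a complex $\langle\langle A\rangle\rangle$, make the automaton deterministic and form the product, resolving the moves of $A$ disjunctively and the other moves conjunctively. The state of the deterministic automaton is a function of the history, so the acceptance game of this alternating product is the game in the semantics of the quantifier. The quantifier $\forall$ and the duals of complex quantifiers are treated dually.

Suppose $d$ exponential conversions occur. The final automaton has a one-letter alphabet, so it is a parity game. It has $d$-fold exponentially many states and at most $(d-1)$-fold exponentially many colors (constantly many if $d=0$). It can therefore be solved in $d$-EXPTIME. If the outermost quantifier is simple, an on-the-fly graph search suffices and gives $(d-1)$-EXPSPACE.

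A simple quantifier needs at most one conversion. A complex one needs at most two, and only one if a simple quantifier follows it directly. So $d\le2k+l$. If $l\geq1$, then either the outermost quantifier is simple or $d\le2k+l-1$. This proves the first claim.

For a fixed formula, the conversions for the innermost quantifier do not involve the system and are not counted. If $k=0$, this gives $d\le l-1$. If $k\geq1$, either the innermost quantifier is complex, or it is simple and some complex quantifier is directly followed by a simple one. In both cases $d\le2k+l-2$, which proves the second claim. ∎
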